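# Causality of U(1) Current Diffusion in Gauss–Bonnet Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the all-order off-shell constitutive relation of a probe $U(1)$ current in a five-dimensional Gauss–Bonnet black brane. For every coupling $\lambda<1/4$, we show that the diffusion function is a ratio of two moments of one radial function, and we obtain low-frequency coefficients exactly in $\lambda$. Its poles obey a different condition from the quasinormal modes, so causality of the memory kernel does not follow from stability of the brane. We prove that, for all $\lambda$ in an interval around the Einstein point, none of the three transport functions has a pole in the closed upper half frequency plane, at any real momentum. The diffusion kernel is then retarded, starts from the value $1/3$, and vanishes outside the light cone. We also show that the static magnetic conductivity is fixed entirely by the renormalisation scheme.

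## 1 Introduction

Hydrodynamics closes the conservation laws of a medium by expressing currents in terms of densities and external fields. Fick's law is the simplest such closure, and it propagates signals instantaneously. In all-order linearised hydrodynamics [1,2], transport coefficients become functions of frequency and momentum, and their Fourier transforms are memory kernels. The resummation is causal only if these kernels vanish at negative times.

Holography makes the resummation computable. Bu, Lublinsky and Sharon [3] derived the off-shell relation

$$
J^i=-\mathcal D\,\partial_iJ^t+\sigma_eF^{(0)}_{ti}+\sigma_m\,\partial_kF^{(0)}_{ki}\tag{1.1}
$$

for a Maxwell field on the Schwarzschild–AdS$_5$ brane. They found numerically that the kernel of $\mathcal D(\omega,q^2)$ is retarded. Naveena Kumara, Punacha and Hegde [4] extended this to first order in the Gauss–Bonnet coupling. They computed the leading hydrodynamic coefficients and again observed a retarded kernel, within numerical accuracy, at the momenta sampled. The recent finite-density study [5] also treats the kernels numerically. Rigorous results on memory kernels exist for hydrodynamic models [6], but we know of no proof for the holographic kernel, even in Einstein gravity.

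Refs. [3,4] attribute the structure of $\mathcal D$ to the bulk quasinormal modes. If its poles were these modes, retardedness would follow from a standard stability argument. At nonzero momentum, however, the poles solve a different, nonlocal eigenvalue problem, whose stability has to be established separately.

The present work improves on Ref. [4] in two ways. First, we remove the expansion in the coupling from the transport functions and their hydrodynamic coefficients. Second, we prove retardedness at all momenta and strengthen it to light-cone support. The second result holds for $|\lambda|\le\lambda_0$, where $\lambda_0>0$ is independent of frequency and momentum. This covers Einstein gravity and the perturbative regime of Ref. [4]. We do not determine the size of $\lambda_0$.

Section 2 fixes the setup, and section 3 solves the off-shell problem. Section 4 gives the hydrodynamic expansion. Section 5 states the causality theorem and derives its consequences. The estimates behind it are proved in the appendices.

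## 2 Gauss–Bonnet holographic setup

The black brane is $ds^2=2N\,dt\,dr-N^2r^2f\,dt^2+r^2d\vec x^{\,2}$, where $\lambda f^2-f+1=r_h^4/r^4$ on the branch connected to Einstein gravity [7]. The coupling of Ref. [4] is $\alpha=\lambda/2$. We write

$$
\lambda=\frac{\epsilon}{(1+\epsilon)^2},\qquad N^2=\frac1{1+\epsilon},\qquad -1<\epsilon<1 .
$$

Set $z=N/r$ and $h=N^2f$, and choose units with $r_h=N$. Then

$$
ds^2=\frac{N^2}{z^2}\left(-h\,dt^2-2\,dt\,dz+d\vec x^{\,2}\right),\qquad (1-h)(1-\epsilon h)=z^4 .\tag{2.1}
$$

The horizon is at $z=1$ and $\pi T=N^2$, which matches the units of Ref. [4] to first order. We shall use

$$
S(z)=\frac{1-z^4}{h}=\frac{1+\epsilon+\sqrt{(1-\epsilon)^2+4\epsilon z^4}}2,\qquad y(z)=\int_0^z\frac{dz}{h}.
$$

**Maxwell equations.** In the gauge $A_z=0$, define the fluxes $n=A_t'/z$ and $j_i=(F_{ti}-hA_i')/z$, where a prime denotes $\partial_z$. The four dynamical equations are

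$$
n'=\frac{\partial_iA_i'}{z},\qquad j_i'=\frac{\partial_kF_{ki}-\partial_tA_i'}{z}.\tag{2.2}
$$

They imply that $\mathcal C=\partial_tn+\partial_ij_i$ is independent of $z$. The constraint is $\mathcal C=0$. Following Ref. [3], we do not impose it, and we require the fields to be smooth at the horizon.

**Boundary current.** With the sign conventions of Refs. [3,4] and a renormalisation scale $\mu$,

$$
\begin{aligned}
J^t&=N\lim_{z\to0}\left[n-\partial_iF^{(0)}_{ti}\log\mu z\right],\\
J^i&=N\lim_{z\to0}\left[j_i-\big(\partial_kF^{(0)}_{ki}-\partial_tF^{(0)}_{ti}\big)\log\mu z\right].
\end{aligned}\tag{2.3}
$$

Ref. [4] subtracts $\log r$, which corresponds to $\mu=1/N$.

## 3 Off-shell constitutive relation at finite coupling

Take fields proportional to $e^{\kappa t+iqx}$, with $\kappa=-i\omega$. The upper half frequency plane is $\operatorname{Re}\kappa>0$.

**Longitudinal sector.** Let $q\ne0$; the final formulas extend to $q=0$ by continuity. Differentiate $zj_x=F_{tx}-hA_x'$ and substitute $iqA_x'=zn'$ and $iqj_x=\mathcal C-\kappa n$. This gives

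$$
Ln\equiv(zhn')'-\kappa(2zn'+n)-q^2zn=-\mathcal C .\tag{3.1}
$$

The undifferentiated relation fixes $n=iqE\log z+n_0+o(1)$, where $E=F^{(0)}_{tx}$. Conversely, such a solution determines $A_t$ and $A_x$ by integration. For $\mathcal C=0$, (3.1) is the known master equation for charge diffusion [8,9].

Let $\Psi$ solve the adjoint equation

$$
(zh\Psi')'+\kappa(2z\Psi'+\Psi)-q^2z\Psi=0,\qquad \Psi\sim(1-z)^{\kappa/2\pi T}\quad(z\to1).\tag{3.2}
$$

Define $a$, $b$ and two moments by

$$
\Psi=-a\log z+b+o(1)\quad(z\to0),\qquad Z_0=\int_0^1\Psi\,dz,\qquad Z_1=\int_0^1z\Psi\,dz .
$$

The Frobenius expansion at $z=1$ shows that all four are holomorphic in $(\kappa,q^2)$ for $\operatorname{Re}\kappa>-2\pi T$. Integrating (3.2) gives

$$
W\equiv-zh\Psi'-2\kappa z\Psi=\int_z^1(\kappa+q^2z)\Psi\,dz,\qquad a=\kappa Z_0+q^2Z_1 .\tag{3.3}
$$

For any function $n$, differentiation gives Green's identity

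$$
(nW+zhn'\Psi)'=\Psi\,Ln .\tag{3.4}
$$

For a solution of (3.1) that is smooth at the horizon, this integrates to

$$
\mathcal C\,Z_0=a\,n_0+iqE\,b .\tag{3.5}
$$

These solutions, with $\mathcal C$ free, form a two-dimensional space. If $Z_0\neq0$, then $n_0=E=0$ forces $\mathcal C=0$ and hence $n=0$. So $(n_0,E)$ can be prescribed freely and determine the solution.

Now insert $N\mathcal C=\kappa J^t+iqJ^x$ and $J^t=N(n_0-iqE\log\mu)$ into (3.5). Using (3.3) and comparing with (1.1), we obtain

$$
\boxed{\ \mathcal D=\frac{Z_1}{Z_0},\qquad \sigma_e=N\,\frac{b+a\log\mu}{Z_0}\ }\tag{3.6}
$$

for every $\lambda<1/4$.

**Transverse sector.** A transverse component $A$ satisfies

$$
(hA'/z)'-\kappa\left[(A/z)'+A'/z\right]-q^2A/z=0 .\tag{3.7}
$$

Let $\Pi=J^\perp/A(0)$ be evaluated on the solution smooth at the horizon. Then

$$
\sigma_m=\frac{\kappa\sigma_e-\Pi}{q^2}.\tag{3.8}
$$

The numerator vanishes at $q=0$ by isotropy, so the division introduces no singularity.

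## 4 Hydrodynamic expansion: exact Gauss–Bonnet dependence

At $\kappa=q=0$ we have $\Psi=1$. To first order in $\kappa$ and $q^2$, (3.3) gives

$$
zh\Psi'=-\kappa(1+z)-\tfrac12q^2(1-z^2).
$$

We substitute this into the exact identities

$$
Z_1-\tfrac12Z_0=\tfrac12\int_0^1z(1-z)\Psi'\,dz,\qquad Z_0-b=\int_0^1\left[(1-z)\Psi'+\frac az\right]dz .
$$

Up to terms of order $\omega^2$, $\omega q^2$ and $q^4$, the result is

$$
\mathcal D=\frac12+i\omega\tau_D-q^2\left(\frac{\tau_D}2-\frac I4\right),\qquad
\sigma_e=N\left[1+i\omega\tau_e-q^2\left(\tau_D+\frac{\tau_e}2\right)\right],\tag{4.1}
$$

where

$$
\begin{aligned}
\tau_D&=\frac12\int_0^1\frac{S\,dz}{1+z^2},\\
I&=\int_0^1\frac{zS\,dz}{1+z^2}=\frac{1+\epsilon}4\log\frac4{1-\epsilon}+\frac\epsilon2-\sqrt\epsilon\,\operatorname{artanh}\sqrt\epsilon,\\
\tau_e+\log\mu&=\int_0^1\Big(1-\frac S{1+z^2}\Big)\frac{dz}z=\frac{1+\epsilon}2\log2-\frac12\log(1-\epsilon)-\sqrt\epsilon\,\operatorname{artanh}\sqrt\epsilon .
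\end{aligned}
$$

The diffusion mode therefore has $\omega=-\frac i2q^2-\frac i4Iq^4+\cdots$. Its leading term was already known at finite coupling [10].

At $\epsilon=0$, (4.1) reproduces the corresponding coefficients of Ref. [3]. Expanding with $\epsilon\simeq2\alpha$ and $\mu=1/N$ gives

$$
\tau_D\simeq\frac\pi8+\alpha\Big(\frac\pi4-\frac23\Big),\qquad N\tau_e\simeq\frac12\left[\log2+\alpha(\log2-4)\right],
$$

in agreement with Ref. [4].

For a static transverse field, (2.2) gives $j_\perp=-q^2A(0)\log z+O(q^4)$. Hence

$$
\sigma_m(0,0)=-N\log\mu .\tag{4.2}
$$

For $\mu=1/N$ this is $N\log N\simeq-\alpha$, the value reported in Ref. [4]. For $\mu=1$ it vanishes at every coupling. A change of $\mu$ is a finite $F^2$ counterterm, so this coefficient is a convention rather than an invariant signal of the higher-curvature term. The diffusion function does not depend on $\mu$.

## 5 All-order transport functions and memory kernel

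### 5.1 Diffusion function

Longitudinal quasinormal modes are the zeros of $a$, whereas the poles of $\mathcal D$ are zeros of $Z_0$. The two functions are related by

$$
\kappa+q^2\mathcal D=a/Z_0 .\tag{5.1}
$$

At $q=0$ their zeros with $\kappa\ne0$ coincide. For $q\neq0$, a pole of $\mathcal D$ is a pole of (5.1), while the dispersion relation is the vanishing of (5.1). We must therefore study $Z_0$ itself.

**Lemma 1.** *Fix $\lambda<1/4$ and $0<\delta<1$. Let $|q|\le\delta|\kappa|$, and suppose either that $q$ is real and $\operatorname{Re}\kappa\ge0$, or that $\operatorname{Re}\kappa>|q|$. Then, uniformly as $|\kappa|\to\infty$, $a\neq0$ and*

$$
\frac{Z_0}a=\frac{\arctan(q/\kappa)}q\,\big(1+o(1)\big),\qquad \int_0^1|\Psi/a|\,dz=O(|\kappa|^{-1/2}).
$$

The proof is in appendix A. In particular, $Z_0\ne0$ and $\mathcal D=O(|\kappa|^{1/2})$ in this region for large $|\kappa|$.

At bounded real $q$ we can say more. Write $L=\mathcal A-\kappa\mathcal T$ with $\mathcal T=2z\partial_z+1$. The inverse $\mathcal T^{-1}F=\int_0^1F(zv^2)\,dv$ preserves smoothness. Apply (3.4) to

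$$
n=\sum_{j=0}^{2}\kappa^{-j-1}(\mathcal T^{-1}\mathcal A)^j\,\mathcal T^{-1}F,\qquad Ln=-F+O(\kappa^{-3}),
$$

with $F=1$ and $F=z$. By Lemma 1, $Z_0/a=1/\kappa+O(\kappa^{-3})$ and $Z_1/a=1/(3\kappa^2)+O(\kappa^{-3})$. Thus, for every $\lambda<1/4$,

$$
\mathcal D=\frac1{3\kappa}+O(\kappa^{-2}),\qquad \operatorname{Re}\kappa\ge0 .\tag{5.2}
$$

**Theorem 2.** *There is $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,*

$$
Z_0(\kappa,q^2)\ne0\qquad\text{for all real $q$ and all }\operatorname{Re}\kappa\ge0 .
$$

*Moreover $|\mathcal D(\omega,q^2)|\le C(1+|\omega|)$ for all real $\omega$ and $q$.*

*Proof.* Appendix B proves $Z_0\ne0$ for $q^2\le12$ and $\operatorname{Re}\kappa\ge0$. Appendix C proves, for $q^2\ge12$ and real $\omega$, that

$$
Z_0\neq0,\qquad |a/Z_0|\le C\max(|\omega|,|q|).\tag{5.3}
$$

Let $q^2$ increase from $12$ to any finite value. By Lemma 1, the zeros of $Z_0$ in the right half-plane stay in a fixed disc. By (5.3), none reaches the imaginary axis. Their number is constant by the argument principle, and it is zero at $q^2=12$.

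The bound on $\mathcal D$ follows from (5.1) and (5.3) for $q^2\ge12$. It follows from continuity and (5.2) for $q^2\le12$. ∎

The continuation step is a familiar device in black-hole mode stability; see, for example, Ref. [11].

### 5.2 Memory function and causality

As in Ref. [4], the kernel is defined by integration over real frequencies:

$$
\widetilde{\mathcal D}(t,q^2)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\mathcal D(\omega,q^2)\,e^{-i\omega t}.
$$

**Corollary 3.** *Let $|\lambda|\le\lambda_0$.*

1. *For every real $q$, the kernel vanishes for $t<0$, is continuous for $t>0$, and tends to zero as $t\to\infty$. Its initial value is $\widetilde{\mathcal D}(0^+,q^2)=1/3$.*
2. *The position-space kernel is a tempered distribution supported in the cone $|\vec x|\le t$.*

*Proof.* By Theorem 2 and (5.2), $\mathcal D-\frac1{3(1+\kappa)}$ is holomorphic and $O(\kappa^{-2})$ in $\operatorname{Re}\kappa\ge0$. Its transform is continuous and tends to zero at infinity. Closing the contour shows that it vanishes for $t\le0$. The subtracted term has transform $\frac13\Theta(t)e^{-t}$. This proves the first statement.

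Temperedness follows from the bound in Theorem 2. Let $F(t)$ be smooth, with compact support in $t\le t_1$, where $t_1>0$. Set

$$
\mathcal F(\vec q\,)=\int F\,\widetilde{\mathcal D}\,dt=\int\frac{d\kappa}{2\pi i}\,\mathcal D\int F(t)e^{\kappa t}dt .
$$

This is bounded for real $\vec q$. By Theorem 2 the contour can be moved to $\operatorname{Re}\kappa=|\vec q\,|/\delta+C_\delta$. There Lemma 1 applies to complex $\vec q$ as well, so $\mathcal F$ extends to an entire function with

$$
|\mathcal F(\vec q\,)|\le C e^{t_1|\vec q\,|/\delta}.
$$

By the Paley–Wiener–Schwartz theorem, its spatial transform is supported in $|\vec x|\le t_1/\delta$. Since $\delta<1$ and $t_1>0$ are arbitrary, the second statement follows. ∎

Ref. [4] observed that the initial amplitude hardly changes with $q^2$. Corollary 3 shows that it is exactly independent of momentum and coupling.

### 5.3 Electric and magnetic conductivities

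By (3.6) and Theorem 2, $\sigma_e$ has no pole in $\operatorname{Re}\kappa\ge0$ for real $q$ and $|\lambda|\le\lambda_0$.

By (3.8), any further pole of $\sigma_m$ requires a nonzero solution of (3.7), smooth at the horizon, with $A(0)=0$. The usual energy argument [12] excludes this. Such a solution is $O(z^2)$, and $U=e^{-\kappa y}A$ obeys

$$
\partial_y(z^{-1}\partial_yU)=z^{-1}(\kappa^2+q^2h)U .
$$

If $\operatorname{Re}\kappa>0$, multiplying by $\bar\kappa\bar U$ and taking the real part gives

$$
\int_0^\infty\left[|\partial_yU|^2+(|\kappa|^2+q^2h)|U|^2\right]\frac{dy}z=0 .
$$

If $\kappa=0$, multiplying by $\bar U$ gives the same equation. If $\kappa$ is imaginary and nonzero, conservation of $z^{-1}\operatorname{Im}(\bar U\partial_yU)$ gives $A(1)=0$. In each case $A$ vanishes identically. All three transport functions are therefore holomorphic in the closed upper half frequency plane.

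## 6 Conclusion

We have expressed the off-shell transport functions through homogeneous radial solutions at any Gauss–Bonnet coupling below $1/4$. This gives hydrodynamic coefficients exactly in the coupling and identifies the condition for a pole of $\mathcal D$. Near the Einstein point, that condition has no solution in the closed upper half-plane at any real momentum. The retardedness seen numerically in Refs. [3,4] follows, together with light-cone support of the diffusion kernel.

The theorem does not establish this throughout the conventional window $-7/36\le\lambda\le9/100$. Equation (3.6) and Lemma 1 hold there, but the estimates in appendices B and C would have to be sharpened. The finite-density kernels of Ref. [5] and the different off-shell prescription of Ref. [13] also remain to be treated.

## A Large-frequency estimates

We prove Lemma 1 by the standard comparison with Bessel's equation [14]. The function $\phi=e^{\kappa y}\Psi$ satisfies

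$$
\partial_y(z\,\partial_y\phi)=zp^2\phi,\qquad p=\kappa\sqrt{1+q^2h/\kappa^2},\tag{A.1}
$$

and is asymptotic to a multiple of $e^{-\kappa y}$ at the horizon. The hypotheses give $\operatorname{Re}p\ge0$ and $\operatorname{Re}(p/\kappa)\ge c_\delta>0$. Thus $\zeta=\int_0^yp\,dy$ has nondecreasing real part, and $|\zeta|$ is comparable to $|\kappa|y$.

Put $\gamma=(zp/\zeta)^{1/2}$ and $U=\gamma\phi$. Then

$$
U_{\zeta\zeta}+\zeta^{-1}U_\zeta-U=\varpi U,\qquad \varpi=\frac{\gamma_{\zeta\zeta}+\zeta^{-1}\gamma_\zeta}{\gamma}=O\!\left(|\kappa|^{-2}(1+y)^{-2}\right).
$$

The bound holds because $\gamma$ depends smoothly on $y$ and $q/\kappa$, equals $1+O(y^4)$ near $y=0$, and behaves as $(y+\text{const})^{-1/2}$ at infinity. Up to normalisation,

$$
U(\zeta)=K_0(\zeta)+\int_\zeta^\infty\left[K_0(\zeta)I_0(\tilde\zeta)-I_0(\zeta)K_0(\tilde\zeta)\right]\varpi\,U\,\tilde\zeta\,d\tilde\zeta ,
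$$

where the integral follows the path $\zeta(y)$.

Let $M(\zeta)=(1+|\zeta|)^{-1/2}\log(2+1/|\zeta|)$. The bracket is at most $CM(\zeta)(1+|\tilde\zeta|)^{-1/2}e^{\operatorname{Re}(\tilde\zeta-\zeta)}$ in modulus. Since $\int|\varpi\,d\zeta|=O(1/|\kappa|)$, iteration gives

$$
U=K_0(\zeta)+O(|\kappa|^{-1})\,M(\zeta)\,e^{-\operatorname{Re}\zeta}.
$$

In this normalisation $a=1+O(1/|\kappa|)$ and $\int|\Psi|dz=O(|\kappa|^{-1/2})$. Also

$$
Z_0=\int_0^\infty\frac h\gamma\,K_0(\zeta)\,e^{-\kappa y}dy+O(|\kappa|^{-3/2}).
$$

Split this integral at $y=B/|\kappa|$. In the outer part, insert $K_0=\sqrt{\pi/2\zeta}\,e^{-\zeta}(1+O(1/\zeta))$ and integrate the leading term by parts, using $|p+\kappa|\ge|\kappa|$. This part is $O(B^{-1/2}|\kappa|^{-1})$. In the inner part, $h,\gamma\to1$ and $\zeta/(p(0)y)\to1$ as $|\kappa|\to\infty$. Letting $B\to\infty$ afterwards, and using

$$
\int_0^\infty K_0\big(y\sqrt{\kappa^2+q^2}\big)e^{-\kappa y}dy=\frac{\arctan(q/\kappa)}q,
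$$

completes the proof. ∎

## B Absence of poles for $q^2\le12$

Energy identities in ingoing coordinates, and their differentiated versions, are standard tools for quasinormal modes [12,15]. Here differentiation also removes the unknown constant $\mathcal C$.

Suppose $Z_0=0$ with $\operatorname{Re}\kappa\ge0$. Let $n$ be the power-series solution of $Ln=-1$ with $n(0)=0$. By (3.4), $nW+zhn'\Psi\to0$ at the horizon. This limit is zero for solutions smooth there and nonzero for the singular homogeneous solution. Hence $n$ is smooth on $[0,1]$.

Put $m=n'$, $u=2zm+n$ and $p=zh$. Differentiating (3.1) gives $\kappa u'=(pm)''-q^2(zm+n)$. Multiply by $\bar u'=2z\bar m'+3\bar m$ and integrate by parts. With subscripts $0,1$ on $m$ and $n$ denoting endpoint values,

$$
\operatorname{Re}\kappa\int_0^1|u'|^2dz+\mathcal Q_0+q^2\mathcal Q_1=0,\tag{B.1}
$$

where

$$
\begin{aligned}
\mathcal Q_0&=\int_0^1\left[(4p-3zp')|m'|^2+(zp'''-\tfrac12p'')|m|^2\right]dz+\tfrac32|m_0|^2-\left(\tfrac32p'+p''\right)_{z=1}|m_1|^2,\\
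\mathcal Q_1&=|m_1|^2+2\operatorname{Re}(\bar m_1n_1)+\tfrac12|n_1|^2-\int_0^1z|m|^2dz .
\end{aligned}
$$

We show that $\mathcal Q_0+q^2\mathcal Q_1>0$ for every nonzero smooth $n$ with $n(0)=0$, contradicting (B.1). The form is affine in $q^2$, so it suffices to treat $q^2=0$ and $q^2=12$. At $\lambda=0$,

$$
\mathcal Q_0=\int_0^1\left[(z+11z^5)|m'|^2-50z^3|m|^2\right]dz+\tfrac32|m_0|^2+26|m_1|^2 .
$$

Add to the integrand the derivative of $A|m|^2+2B\operatorname{Re}(\bar mn)+C|n|^2$, and subtract its value at $z=1$. For the choices below, its value at $z=0$ is zero.

**I: $q^2=0$.** Take $A=16z^4+4z^8$ and $B=C=0$. The horizon term becomes $6|m_1|^2$. The integrand is a form in $(m',m)$ with positive first entry and determinant

$$
z^4(14-70z^4+224z^8-16z^{12})\ge z^4(14-70z^4+208z^8)>0\qquad(0<z\le1).
$$

**II: $q^2=12$.** Take $A=30z^4$, $B=7z-7z^2+9z^3$ and $C=11z-7$. The horizon term becomes $8|m_1|^2+6\operatorname{Re}(\bar m_1n_1)+2|n_1|^2$, which is positive definite. The integrand is the form in $(m',m,n)$ with matrix

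$$
\begin{pmatrix}z+11z^5&A&B\\ A&2z-14z^2+88z^3&27z^2-3z\\ B&27z^2-3z&11\end{pmatrix}.
$$

Its determinant is $z^2P(z)$, where

$$
P=22-261z+2012z^2-6763z^3+10308z^4-6519z^5+1792z^6-567z^7 .
$$

The degree-seven Bernstein coefficients of $P$, rounded down, are

$$
\begin{aligned}
[0,\tfrac12]:&\quad 22,\ 3.3,\ 8.6,\ 13.7,\ 12.9,\ 9.1,\ 8.2,\ 13.2,\\
[\tfrac12,1]:&\quad 13.2,\ 18.1,\ 28.9,\ 48.4,\ 76.2,\ 102.8,\ 103,\ 24 .
\end{aligned}
$$

Thus $P>0$ on $[0,1]$. At $z=1$ the leading minors are $12$, $12$ and $24$. By continuity, the matrix is positive definite on $(0,1]$.

**III: small $\lambda$.** Use the variables $(z^{1/2}m',z^{3/2}m)$ in case I and $(z^{1/2}m',z^{1/2}m,n)$ in case II. Both matrices then extend continuously to $z=0$, with values $\operatorname{diag}(1,14)$ and $\operatorname{diag}(1,2,11)$. They are therefore uniformly positive on $[0,1]$.

A nonzero coupling changes the coefficients of $|m'|^2$, $|m|^2$ and $|m_1|^2$ by $O(\epsilon z^5)$, $O(\epsilon z^3)$ and $O(\epsilon)$, respectively. Positivity persists for small $|\epsilon|$. ∎

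## C Absence of real poles for $q^2\ge12$

We rotate the radial coordinate, as in complex scaling [16]. By complex conjugation it suffices to take $\kappa=i\nu$ with $\nu\ge0$, and $q\geq\sqrt{12}$. We first set $\lambda=0$. Decimals below are rounded values of the displayed expressions, and the stated margins exceed the rounding errors.

**I: The contour.** Define $\xi=e^s$ by $ds=dz/(zh)$, with $\xi/z\to1$ at the boundary. Then

$$
z=\xi(1+\xi^4)^{-1/4},\qquad h=(1+\xi^4)^{-1}.
$$

With a dot for $\partial_s$, (A.1) and the definition of $Z_0$ become

$$
\ddot\phi=K\phi,\quad K=z^2(q^2h-\nu^2),\qquad Z_0=\int\Sigma\,\phi\,ds,\quad \Sigma=zh\,e^{-\kappa y}.
$$

Rotate the contour to $\xi=Re^{-i\theta}$, with $\theta=\pi/5$. The integrand is analytic in the intervening sector and vanishes at both ends.

On this ray put $\chi=-\arg z$, $\beta=\arg h$ and $Y=-\operatorname{Im}y$. The angle $\beta$ increases from $0$ to $4\theta$, and

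$$
\chi=\theta-\frac\beta4,\qquad |z|^4=\frac{\sin\beta}{\sin4\theta},\qquad |h|=\frac{\sin4\chi}{\sin4\theta},\qquad -\dot\chi=\operatorname{Im}h=|h|^2R^4\sin4\theta .
$$

Also $|e^{-\kappa y}|=e^{-\nu Y}$ and $\dot Y=|z|\sin\chi>0$.

**II: A dissipation inequality.** For $\mathcal E=-\operatorname{Im}(e^{2i\chi}\dot\phi\bar\phi)$, the frequency drops out of the derivative:

$$
-\dot{\mathcal E}=\sin2\chi\,|\dot\phi|^2+q^2|z|^2\operatorname{Im}h\,|\phi|^2-2\operatorname{Im}h\,\operatorname{Re}(e^{2i\chi}\dot\phi\bar\phi).
$$

At the horizon $\mathcal E\to\nu|\phi|^2\ge0$. Using half of the second term to absorb the third gives

$$
\mathcal E(s_0)\ge\int_{s_0}^\infty\left[c\,|\dot\phi|^2+\tfrac12q^2|z|^2\operatorname{Im}h\,|\phi|^2\right]ds,\qquad c=\sin2\chi-\frac{2\operatorname{Im}h}{q^2|z|^2}.\tag{C.1}
$$

Since $|z|^2\le(\sin4\theta)^{-1/2}$, we have $c=\sin2\chi\,(1-4\operatorname{Re}z^2/q^2)\ge0.565\sin2\chi$.

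**III: A criterion for $Z_0\ne0$.** Let $\Lambda=\max(\nu,q)$, and let $s_0$ be the point $R=1/\Lambda$. For $s\le s_0$, let $J$ solve $\ddot J=KJ+\Sigma$ with $J=O(\xi)$. For $s\ge s_0$, write $\Sigma=K\psi-\dot w+g$ and $u=w-\dot\psi$, with these choices:

| range | $\psi$ | $w$ | $u$ | $g$ |
|---|---|---|---|---|
| $\nu\ge q$ | $0$ | $he^{-\kappa y}/\kappa$ | $he^{-\kappa y}/\kappa$ | $zhh'e^{-\kappa y}/\kappa$ |
| $\nu\le q$ | $e^{-\kappa y}/(q^2z)$ | $-\kappa e^{-\kappa y}/q^2$ | $he^{-\kappa y}/(q^2z)$ | $0$ |

Set $X_0=J+\psi$ and $X_1=\dot J+w$ at $s_0$. Integration by parts gives

$$
Z_0=\Xi+\int_{s_0}^\infty(u\dot\phi+g\phi)\,ds,\qquad \Xi=(X_1\phi-X_0\dot\phi)\big|_{s_0}.
$$

Define

$$
H=\operatorname{Im}(e^{2i\chi}X_1\bar X_0)\big|_{s_0},\qquad \Gamma=\int_{s_0}^\infty\left[\frac{|u|^2}c+\frac{2|g|^2}{q^2|z|^2\operatorname{Im}h}\right]ds .
$$

By (C.1) and Cauchy–Schwarz, $|Z_0-\Xi|^2\le\Gamma\mathcal E(s_0)$. If $H>0$ and $\phi(s_0)\ne0$, then at $s_0$

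$$
\left|\frac{\Xi}{X_0\phi}\right|\ge\operatorname{Im}\left[e^{2i\chi}\Big(\frac{X_1}{X_0}-\frac{\dot\phi}\phi\Big)\right]=\frac H{|X_0|^2}+\frac{\mathcal E}{|\phi|^2}.\tag{C.2}
$$

Hence $\Xi\ne0$ and $|\Xi|^2\ge4H\mathcal E$. Both conclusions also hold when $\phi(s_0)=0$. It follows that

$$
|Z_0|\ge|\Xi|\left(1-\sqrt{\Gamma/4H}\right),\tag{C.3}
$$

and it remains to prove $\Gamma<4H$ with a uniform margin.

**IV: Upper bounds on $\Gamma$.** Split the ray at $R=3/4$, where $\beta=\beta_1\approx14.03^\circ$. For $R\le3/4$, monotonicity gives

$$
|h|^2\le1.701,\qquad |h|^{3/2}\le1.49,\qquad c\ge0.823 .
$$

Expand $y=\int(1+\xi^4)^{-1/4}d\xi$. The $\xi^5$ term is real on the ray, so for $R\le3/4$

$$
Y\ge R\left(\sin\theta-\frac{5R^8}{288(1-R^4)}\right)\ge0.585R .
$$

For $R\ge3/4$ we have $|z|^2\ge0.642$. Using $ds=d\beta/(4\operatorname{Im}h)$, the integrals over this range satisfy

$$
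\int\frac{|h|^2ds}{\sin2\chi}=\frac{1}{2\sin4\theta}\left[\cos2\theta\log\tan\frac\beta4+\sin2\theta\log\tan\frac{\pi+\beta}4\right]_{\beta_1}^{4\theta}<2.05,
$$

$$
\int\frac{|hh'|^2ds}{\operatorname{Im}h}=\frac4{(\sin4\theta)^{3/2}}\int_{\beta_1}^{4\theta}\frac{d\beta}{\sqrt{\sin\beta}}<23.7 .
$$

For the last bound, subtract $2\sqrt{\beta_1}+2\sqrt{\pi/5}$ from $\int_0^\pi(\sin\beta)^{-1/2}d\beta<5.2442$.

If $\nu\ge q$, then $e^{-2\nu Y}<0.048$ for $R\ge3/4$. The exponential integral obeys $E_1(1.17)<0.167$, and $\int_{1/\nu}^\infty Re^{-1.17\nu R}dR<0.493/\nu^2$. Listing the two $u$ terms and then the two $g$ terms,

$$
\nu^2\Gamma\le2.07(0.167)+\frac{2.05(0.048)}{0.565}+\frac{32(1.49)(0.493)}{144\sin4\theta}+\frac{23.7(0.048)}6<1 .\tag{C.4}
$$

If $\nu\le q$, put $V=\nu/q$. Then $e^{-2\nu Y}\le e^{-1.17V}$ on $s\ge s_0$, and

$$
q^2\Gamma\le\left[\frac{1.49}{2(0.823)}+\frac{2.05}{12(0.565)(0.642)}\right]e^{-1.17V}\le1.39\,(1-0.68V).\tag{C.5}
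$$

**V: Lower bounds on $H$.** Let $J_*$ solve the equation for $J$ with $h=1$ and $z=y=\xi$. Put $\eta=e^{3\pi i/10}$, $V=\nu/\Lambda$ and $k=(\nu^2-q^2)/\Lambda^2$. At $s_0$,

$$
J_*=\xi\sum_{j\ge0}c_j\eta^j,\qquad (j+1)^2c_j=k\,c_{j-2}+\frac{(-V)^j}{j!},\qquad c_{-1}=c_{-2}=0.\tag{C.6}
$$

The series for $\dot J_*$ has an extra factor $j+1$.

For $v=\Lambda R\le1$ we have $|\xi|^4\le v^4/144$. The differences $\Delta K$ and $\Delta\Sigma$ between the two equations therefore obey

$$
|\Delta K|\le\frac{2.02v^6}{144},\qquad \Lambda|\Delta\Sigma|\le\frac{1.33v^5}{144},
$$

while $|K|\le1.02v^2$ and $\Lambda|J_*|\le1.12v$. Iterating

$$
J-J_*=\int_{-\infty}^s(s-\tilde s)\left[K(J-J_*)+\Delta K\,J_*+\Delta\Sigma\right]d\tilde s
$$

gives, at $s_0$,

$$
\Lambda|J-J_*|\le0.0011,\qquad \Lambda|\dot J-\dot J_*|\le0.0052 .
$$

The same replacement changes $\Lambda w$ by at most $0.0074$ when $\nu\ge q$. When $\nu\le q$, it changes $\Lambda\psi$ by at most $0.0022$ and $\Lambda w$ by at most $0.0004$. Finally, $|2\chi(s_0)-2\theta|\le0.0021$.

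*The range $\nu\ge q$.* Here $V=1$ and $0\le k\le1$. Including all these errors and the tail of (C.6),

$$
\begin{aligned}
\kappa X_0&=\eta-\frac{\eta^2}4+\frac{1+2k}{18}\eta^3-\frac{2+3k}{192}\eta^4+e_0,& |e_0|&\le0.011,\\
\kappa X_1&=1+k\Big(\frac{\eta^3}3-\frac{\eta^4}{16}+\frac{1+2k}{90}\eta^5\Big)+e_1,& |e_1|&\le0.019 .
\end{aligned}
$$

The explicit parts have moduli at most $0.86$ and $1$. With $\chi=\theta$, they contribute

$$
0.4066-0.1129k+0.0120k^2-0.0003k^3>0.305
$$

to $\nu^2H$. The errors contribute at most $0.03$. Thus $4\nu^2H>1.08$, which exceeds (C.4).

*The range $\nu\le q$.* Here $k=V^2-1$. In the comparison problem, write $q^2\xi X_0=\sum g_j\eta^j$ and $q^2\xi X_1=\sum d_j\eta^j$. Equation (C.6) gives $g_0=1$, $d_0=0$, $g_1=d_1=-V$, and

$$
(j-1)d_j=k\,g_{j-2},\qquad (j-1)g_j=d_j-\frac{(-V)^j}{j!}\qquad(j\ge2).
$$

The terms with $j\ge5$ sum in modulus to at most $0.015$ for $g_j$ and $0.055|k|$ for $d_j$. Hence, in the exact problem,

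$$
\begin{aligned}
q^2\xi X_0&=1-V\eta+\Big(\frac{V^2}2-1\Big)\eta^2+\Big(\frac V4-\frac{V^3}6\Big)\eta^3+\Big(\frac19-\frac{V^2}6+\frac{V^4}{24}\Big)\eta^4+e_0,\\
q^2\xi X_1&=-V\eta+k\Big(\eta^2-\frac V2\eta^3+\frac{V^2-2}6\eta^4\Big)+e_1,
\end{aligned}
$$

with $|e_0|\le0.019$ and $|e_1|\le0.055|k|+0.006$.

The explicit parts have moduli at most $2.73$ and $1.75$. With $\chi=\theta$, they contribute $(1-V^2)B_1+VB_2$ to $q^2H$, where on $0\le V\le1$

$$
\begin{aligned}
B_1&=0.7346+0.2769V-0.3665V^2+0.0145V^3-0.0152V^4+0.0289V^5-0.0066V^6\ge0.64,\\
B_2&=-0.3889+1.0981V-0.3212V^2-0.0980V^3+0.0417V^4\ge-0.39+0.72V .
\end{aligned}
$$

The errors contribute at most $0.152(1-V^2)+0.061$. Thus $q^2H\ge0.42-0.39V+0.23V^2$. Combining this with (C.5),

$$
q^2(4H-\Gamma)\ge0.29-0.62V+0.92V^2>0.18 .
$$

In both ranges, (C.3) now gives $|Z_0|\ge|\Xi|/C>0$. Since $\Lambda X_0$ and $\Lambda X_1$ are bounded and $\Lambda^2H$ is bounded below, (C.2) gives $|\phi|+|\dot\phi|\le C\Lambda|\Xi|$ at $s_0$. Finally, $a=-\dot\phi(-\infty)$, and Gronwall's inequality with $|K|\le1.02v^2$ gives $|a|\le C(|\phi|+|\dot\phi|)|_{s_0}$. This proves (5.3) at $\lambda=0$.

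**VI: Small $\lambda$.** Write $h=1/(1+e^\varsigma)$. Integrating $ds=dz/(zh)$ with (2.1) gives

$$
4s=\varsigma+\epsilon\log(1-\epsilon+e^\varsigma)+(1-\epsilon)\log(1-\epsilon).
$$

On the strip $|\operatorname{Im}\varsigma|\le9\pi/10$, the correction to $\varsigma$ has derivative and imaginary part uniformly $O(\epsilon)$. The map is therefore invertible over the sector used above. The rotated contour exists, with $\operatorname{Im}h>0$ and $\chi>0$. The identities in steps II and III hold unchanged, with $c$ defined by (C.1).

Steps IV and V use finitely many geometric constants, none of which involves $\nu$ or $q$:

- bounds on $|h|$, $c|_{q^2=12}$, $Y/R$, $|h'|/R^3$ and $\operatorname{Im}h/R^4$ for $R\le3/4$;
- lower bounds on $|z|$ and $c|_{q^2=12}/\sin2\chi$, and two integrals, for $R\ge3/4$;
- bounds on the $O(\xi^4)$ corrections near the boundary.

Each is continuous at $\epsilon=0$. Near the boundary this follows from analyticity in $(\xi^4,\epsilon)$. Near the horizon it follows from $h\sim\text{const}\cdot\xi^{-4/(1+\epsilon)}$, which gives uniform exponential decay of both integrands in $s$ and a continuous limit for $c/\sin2\chi$.

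The inequality $\Gamma<4H$ had a margin uniform in $\nu$ and $q$. Hence (5.3) holds on one interval of couplings, for all real frequencies and all $q^2\ge12$. ∎
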